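\documentclass{amsart}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\title{$\mathcal{L}_{\omega_1,\omega}$-Sentences Categorical in the Cardinal They Characterize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{question}[Thm]{Open Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ext}[1]{\widehat{#1}}

\begin{document}

\begin{abstract}
Shelah proved that an $\aleph_1$-categorical $\lomegaone$-sentence has a model of size $\aleph_2$. We show that under the Proper Forcing Axiom this fails one cardinal higher: there is an $\lomegaone$-sentence with exactly one model of size $\aleph_2$ and no larger model. Its models are the $\omega$-models of the theory of $H(\omega_2)$. We also show, without large cardinals, that it is consistent with GCH that for every $n\ge 4$ some complete sentence characterizes $\aleph_n$ and has at most $\aleph_4$ models of that size. This gives consistent positive answers to questions of Baldwin, Koerwien and Laskowski and of Baldwin and Souldatos.
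\end{abstract}

\maketitle

Can a sentence of $\lomegaone$ have a unique model in an uncountable cardinal $\kappa$ and no model in $\kappa^+$? In 1975 Shelah \cite{Sh48} showed that it cannot when $\kappa=\aleph_1$. Later \cite{Sh87}, under the weak GCH, he obtained a model in $\aleph_{n+1}$ from the assumption that there are uncountable models, but few in each of $\aleph_1,\dots,\aleph_n$. How much existence follows from categoricity has remained a basic problem of the subject; see \cite{Bal,BLS}. Meanwhile many sentences with a largest model have been constructed \cite{Hj,BKL,BS,SS}. Baldwin, Koerwien and Laskowski \cite{BKL} asked whether a complete sentence that characterizes an uncountable $\kappa$ can have even fewer than $2^\kappa$ models in $\kappa$. Baldwin and Souldatos \cite[Section 4]{BS}, who note the connection with conjectures of Shelah, asked the same about a complete sentence with a maximal model in $\kappa$.

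We prove that the Proper Forcing Axiom (PFA) yields a sentence that is categorical in $\aleph_2$ and has no larger model. So, if a supercompact cardinal is consistent, ZFC does not prove that categoricity in $\kappa$ gives a model in $\kappa^+$. By Shelah's theorem, $\aleph_2$ is the least possible value of $\kappa$. This sentence is not complete. A second construction gives, consistently, complete sentences with very few models in their largest cardinal, and answers both questions above in that model of set theory.

The closest earlier results concern inner models. Veli\v{c}kovi\'c \cite{Ve} showed that under Martin's Maximum an inner model with the correct $\omega_2$ contains every subset of $\omega_1$. Caicedo and Veli\v{c}kovi\'c \cite{CV} reached the same conclusion when both models satisfy the bounded form of PFA. These arguments intersect a club of the inner model with a club of the universe. An $\lomegaone$-sentence cannot exclude ill-founded models, and for those such an intersection may be empty. We avoid it by using the method with which Moore \cite{Mo02} derived $2^{\aleph_0}=\aleph_2$ from two open coloring axioms, together with an oscillation argument of the kind introduced by Todorcevic \cite{To}. The main new step, Lemma~\ref{unbounded}, shows that this method applies to a model about which we know only its theory, that its integers are standard, and its size.

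\medskip
\textbf{Structure of the paper}:

Section~\ref{setting} fixes notation for possibly ill-founded models of set theory and lists the consequences of PFA that we use.

Section~\ref{categorical} proves the main result, Theorem~\ref{main}: under PFA, the only $\omega$-model of the theory of $H(\omega_2)$ of size greater than $\aleph_1$ is $H(\omega_2)$ itself. Corollary~\ref{alephn} moves the example to every $\aleph_n$ with $n\geq 2$, in an inner model.

Section~\ref{few} treats complete sentences. Theorem~\ref{complete} asserts that, after collapsing $\omega_1$ over $L$, each $\aleph_n$ with $n\ge4$ is characterized by a complete sentence with at most $\aleph_4$ models in $\aleph_n$.

\section{The general setting}\label{setting}

\begin{Def}
Let $\phi$ be an $\lomegaone$-sentence.
\begin{enumerate}
\item $\phi$ \emph{characterizes} $\kappa$ if it has a model of size $\kappa$ and no larger model.
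\item $\phi$ is \emph{complete} if it has no finite model and has exactly one countable model up to isomorphism. Such a $\phi$ decides every $\lomegaone$-sentence.
\item A model of $\phi$ is \emph{maximal} if it has no proper $\lomegaone$-elementary extension.
\end{enumerate}
\end{Def}

A linear order is \emph{$\kappa$-like} if it has size $\kappa$ and its proper initial segments have size less than $\kappa$. If $\kappa$ is regular, such an order has cofinality $\kappa$. If all proper initial segments of an order have size at most $\mu$, where $\mu$ is infinite, then the order has size at most $\mu^+$, and it is $\mu^+$-like when equality holds.

\begin{Not}\label{notation}
Let $M=(M,E)$ be elementarily equivalent to a structure $(H(\kappa),\in)$, with $\kappa$ regular and uncountable, possibly computed in an inner model. For $a\in M$ put $\ext a=\{b\in M: b\mathrel{E}a\}$. We write $\Omega$ for the linearly ordered set of ordinals of $M$. If $M$ has a $k$-th uncountable cardinal $\omega_k^M$, then $\Omega_k$ is its set of predecessors. These orders need not be well-founded.

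In $M$ every ordinal below $\omega_{k+1}$ injects into $\omega_k$. Hence every proper initial segment of $\Omega_{k+1}$ has size at most $|\Omega_k|$, and
\[|\Omega_{k+1}|\le|\Omega_k|^+.\]
The same holds with $\Omega$ in place of $\Omega_{k+1}$ if $\omega_k^M$ is the largest cardinal of $M$.

$M$ is an \emph{$\omega$-model} if each of its natural numbers is the value of a numeral. In that case we identify the subsets of $\omega$ and the $\omega$-sequences of $M$ with actual subsets of $\omega$ and actual $\omega$-sequences. Arithmetical statements about them are absolute between $M$ and the universe.
\end{Not}

For an uncountable set $X$, let $[X]^\omega$ be the set of its countable subsets. A set $\Sigma\subseteq[X]^\omega$ is \emph{open} if every $Y\in\Sigma$ has a finite subset $a$ such that $Y'\in\Sigma$ whenever $a\subseteq Y'\subseteq Y$. For countable $N\prec H(\theta)$ with $[X]^\omega\in N$, the set $\Sigma$ is \emph{$N$-stationary} if $\Sigma\cap C\cap N\ne\emptyset$ for every club $C\subseteq[X]^\omega$ that belongs to $N$.

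\begin{Fact}\label{pfa} PFA implies each of the following.
\begin{enumerate}
\item\label{mrp} {\rm (Mapping reflection, \cite{Mo05}.)} Let $X$ be uncountable and $\theta$ a sufficiently large regular cardinal. Suppose that for every $N$ in a club of countable elementary submodels of $H(\theta)$ we are given an open $N$-stationary set $\Sigma(N)\subseteq[X]^\omega$. Then the club contains a continuous $\in$-chain $\langle N_\xi:\xi<\omega_1\rangle$ such that for every limit $\nu<\omega_1$ there is $\nu_0<\nu$ with $N_\xi\cap X\in\Sigma(N_\nu)$ for all $\xi\in(\nu_0,\nu)$.
\item\label{ocat} {\rm (\cite{To}.)} An open graph on a set of reals either has an uncountable clique, or its vertex set is a countable union of sets that contain no edge.
\item\label{ars} {\rm (\cite{ARS}; see also \cite{Mo02}.)} If $W$ is a set of at most $\aleph_1$ reals and $c:[W]^2\to2$ is continuous, then $W$ can be partitioned into countably many $c$-homogeneous sets.
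\item\label{ad} {\rm (\cite{MS}.)} If $\langle a_\xi:\xi<\omega_1\rangle$ is an almost disjoint sequence of infinite subsets of $\omega$, then every subset of $\omega_1$ has the form $\{\xi: a_\xi\cap r\text{ is infinite}\}$ for some $r\subseteq\omega$.
\item\label{wo} {\rm (\cite[Section 4]{Mo05}; see also \cite{CV}.)} There is a surjection from $\omega_2$ onto $H(\omega_2)$ that is definable with parameters in $(H(\omega_2),\in)$.
\end{enumerate}
\end{Fact}

For (\ref{wo}), Moore defines over $H(\omega_2)$, from a parameter, an injection of $\Pow(\omega_1)/\mathrm{NS}$ into $\omega_2$. A partition of $\omega_1$ into $\aleph_1$ stationary sets embeds $\Pow(\omega_1)$ in this quotient, and every element of $H(\omega_2)$ is coded by a subset of $\omega_1$.

\section{Categoricity in $\aleph_2$ with no larger models}\label{categorical}

In this section we assume PFA. Let $T$ be the first order theory of $(H(\omega_2),\in)$, and let $\sigma$ be the $\lomegaone$-sentence
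\[\bigwedge T\ \wedge\ \forall x\in\omega\bigvee_{n<\omega}x=\underline n .\]
The models of $\sigma$ are the $\omega$-models of $T$. By Fact~\ref{pfa}(\ref{wo}), $H(\omega_2)$ is one of size $\aleph_2$.

\begin{Thm}[PFA]\label{main}
Every model of $\sigma$ of size greater than $\aleph_1$ is isomorphic to $(H(\omega_2),\in)$. Thus $\sigma$ characterizes $\aleph_2$ and is categorical in $\aleph_2$.
\end{Thm}

The aim is to show that a model of size $\aleph_2$ contains every real. We begin with what follows from its size alone.

\begin{Lem}\label{cover}
Every model $M$ of $\sigma$ has size at most $\aleph_2$. If $|M|=\aleph_2$, then $\Omega$ is $\omega_2$-like, $\Omega_1$ is $\omega_1$-like, and:
\begin{enumerate}
\item every subset of $M$ of size at most $\aleph_1$ is contained in $\ext a$ for some $a\in M$;
\item every countable subset of $M$ is contained in $\ext a$ for some $a$ that is countable in $M$.
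\end{enumerate}
\end{Lem}

\begin{proof}
By Fact~\ref{pfa}(\ref{wo}), $M$ has a definable map $F$ from its ordinals onto its universe. Since $M$ is an $\omega$-model, Notation~\ref{notation} gives $|\Omega_1|\le\aleph_1$ and $|M|=|\Omega|\le|\Omega_1|^+\le\aleph_2$. If $|M|=\aleph_2$ these are all equalities, so the two orders are as stated.

A set of size at most $\aleph_1$ is covered by the $F$-image of a bounded subset of $\Omega$. As $F[\alpha]$ is a set of $M$ for every $\alpha\in\Omega$, we get (1). For (2), cover the countable set by some $\ext b$ and let $e\in M$ map $\omega_1^M$ onto $b$. Since $\Omega_1$ has uncountable cofinality, we can take $a=e[i]$ for a large enough $i\in\Omega_1$.
\end{proof}

Until the end of the proof of Theorem~\ref{main}, fix a model $M$ of $\sigma$ of size $\aleph_2$. As usual, $f\le^*g$ means that $f(n)\le g(n)$ for all but finitely many $n$.

\begin{Lem}\label{unbounded}
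There is no $g\in\omega^\omega$ such that $f\le^*g$ for all $f\in\omega^\omega\cap M$.
\end{Lem}

\begin{proof}
Suppose $g$ is such a function. We use reflection to produce a chain of countable subsets of $\Omega$ that have very long gaps, as measured by $g$. These sets will turn out to be initial segments of an ordering in $M$, and from that ordering $M$ can compute a function that jumps over the gaps.

By Lemma~\ref{cover}(2), choose for each countable $Y\subseteq\Omega$ a sequence $z_Y:\omega\to\Omega$ in $M$ with $Y\subseteq\ran z_Y$. For a large regular $\theta$, consider the club of countable $N\prec H(\theta)$ that have $(\Omega,<)$, $\Omega_1$, $[\Omega]^\omega$ and the map $Y\mapsto z_Y$ as elements.

Fix such an $N$ and write $z=z_{N\cap\Omega}$. As $N\cap\Omega$ has no largest element, we can choose $g_N\in\omega^\omega$, everywhere at least $g$, such that
\begin{equation}\label{gN}
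\text{if $z(n)\in N$, then there is $k\le g_N(n)$ with $z(k)\in N$ and $z(k)>z(n)$.}
\end{equation}
Let $\Sigma(N)$ be the set of $Y\in[\Omega]^\omega$ for which there is an $n$ such that
\begin{enumerate}[(a)]
\item $z(n)\in N$;
\item $Y$ has an element above $z(n)$;
\item there is no $k\le g_N(n)$ with $z(k)\in Y$ and $z(k)>z(n)$.
\end{enumerate}
Condition (b) is witnessed by one element of $Y$, and (c) passes to subsets. So $\Sigma(N)$ is open.

To see that it is $N$-stationary, let $C\in N$ be a club in $[\Omega]^\omega$. We claim that there is $\beta\in\Omega$ such that for every $\gamma\ge\beta$ some $Y\in C$ is disjoint from $(\beta,\gamma]$ and has an element above $\gamma$. If not, let $\gamma(\beta)$ be a counterexample for each $\beta$. Since $\Omega$ has cofinality $\omega_2$, there are $\beta_\xi$, for $\xi<\omega_1$, with $\beta_\xi>\gamma(\beta_\eta)$ whenever $\eta<\xi$, and there is $Y\in C$ with an element above all the $\gamma(\beta_\xi)$. The countable set $Y$ then meets each of the pairwise disjoint intervals $(\beta_\xi,\gamma(\beta_\xi)]$, which is impossible.

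By elementarity take $\beta$ as in the claim in $N$, say $\beta=z(n)$. Let $\gamma$ be the largest element of the finite set $N\cap(\{\beta\}\cup\{z(k):k\le g_N(n)\})$. By elementarity again, some $Y\in C\cap N$ is disjoint from $(\beta,\gamma]$ and has an element above $\gamma$. As $Y\subseteq N$, conditions (a)--(c) hold for $n$. So $\Sigma(N)$ is $N$-stationary.

Let $\langle N_\xi:\xi<\omega_1\rangle$ be given by Fact~\ref{pfa}(\ref{mrp}), and put $D=\bigcup_\xi N_\xi\cap\Omega$. Proper initial segments of $\Omega_1$ are countable, so each $N_\xi\cap\Omega_1$ is an initial segment of $\Omega_1$. These segments are strictly increasing, and hence their union is $\Omega_1$. Since $|D|=\aleph_1$, there is $y\in\Omega$ above all of $D$. Let $e\in M$ be an injection of $y$ into $\omega_1^M$. The sets $N_\xi\cap\Omega$ and the sets $\{\alpha\in D:e(\alpha)\in N_\xi\}$ form two continuous chains of countable sets with union $D$. So there is a club $K\subseteq\omega_1$ such that
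\begin{equation}\label{agree}
N_\xi\cap\Omega=\{\alpha\in D:e(\alpha)\in N_\xi\}\qquad\text{for all }\xi\in K.
\end{equation}

Let $\nu$ be a limit point of $K$, and put $N=N_\nu$ and $z=z_{N\cap\Omega}$. Then $z\in N_{\nu+1}$, so $\ran z\subseteq D$. Working in $M$, define $f\in\omega^\omega$ as follows. Among the $k$ with $z(k)>z(n)$, let $f(n)$ be the first one for which $e(z(k))$ is least; if there is no such $k$, let $f(n)=0$. By assumption there is $n_0$ with $f(n)\le g(n)$ for all $n\ge n_0$.

Choose $\xi\in K\cap\nu$ so large that $Y=N_\xi\cap\Omega$ belongs to $\Sigma(N)$ and contains the finite set
\[N\cap\{z(k):k\le g_N(m)\text{ for some }m<n_0\}.\]
Let $n$ satisfy (a)--(c) for $Y$. By \eqref{gN}, (a) and (c) we have $n\ge n_0$. By (b), $Y$ has an element $b>z(n)$, and $b\in N\cap\Omega\subseteq\ran z$. Therefore $z(f(n))>z(n)$ and $e(z(f(n)))\le e(b)$. Now $e(b)\in N_\xi$ by \eqref{agree}, and $N_\xi\cap\Omega_1$ is an initial segment of $\Omega_1$. So $e(z(f(n)))\in N_\xi$, and \eqref{agree} gives $z(f(n))\in Y$. By (c), $f(n)>g_N(n)\ge g(n)$. This contradicts $n\ge n_0$.
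\end{proof}

Next we attach a finite binary string to each pair of infinite subsets of $\omega$. It is a variant of the oscillation map of \cite{To}, arranged to be defined and continuous on all pairs. For an infinite $x\subseteq\omega$, let $x(0)<x(1)<\cdots$ enumerate $x$.

\begin{Def}\label{t}
Let $x\neq y$ be infinite subsets of $\omega$. Let $\ell$ be least with $x(\ell)\ne y(\ell)$, and name the two sets so that $x(\ell)<y(\ell)$. Put
\[n_0=x(\ell),\qquad n_{2j+1}=\min\{m\in y:m>n_{2j}\},\qquad n_{2j+2}=\min\{m\in x:m>n_{2j+1}\}.\]
Call $j$ \emph{short} if $y$ has no element in the open interval $(n_{2j+1},n_{2j+2})$. Let $k$ be the least short $j<2^\ell$, or $0$ if there is none. Then $t(x,y)=t(y,x)$ is the binary string of length $\ell$ that represents the number $k$.
\end{Def}

The string $t(x,y)$ is determined by finite initial segments of $x$ and $y$. So $t$ is locally constant for the topology of the Cantor space, and it is absolute for $M$.

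Let $\X$ be the set of infinite subsets of $\omega$ that belong to $M$. Write $a\ll y$ if all but finitely many of the open intervals $(y(j),y(j+1))$ contain at least two elements of $a$. This relation is transitive. Every countable family of infinite sets has a $\ll$-upper bound, and $M$ satisfies this statement. So by Lemma~\ref{cover}(2), every countable subset of $\X$ has a $\ll$-upper bound in $\X$.

Call $A\subseteq\X$ \emph{cofinal} if for every $a\in\X$ there is $y\in A$ with $a\ll y$. Then $\X$ is cofinal, and a countable union of sets that are not cofinal is not cofinal. Also, $a\ll y$ implies $a(j)\le y(j)$ for all large $j$. Every $f\in\omega^\omega\cap M$ lies below the enumeration of some $a\in\X$, so Lemma~\ref{unbounded} gives:
\begin{equation}\label{cofunb}
\text{the enumerations of the members of a cofinal set have no common bound in $\omega^\omega$.}
\end{equation}

\begin{Lem}\label{osc}
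If $A\subseteq\X$ is cofinal and $r\in2^\omega$, then there are distinct $x,y\in A$ such that $t(x,y)$ is an initial segment of $r$.
\end{Lem}

\begin{proof}
Let $A_0$ be a countable dense subset of $A$, and choose $a\in\X$ with $x\ll a$ for all $x\in A_0$. The set $\{y\in A:a\ll y\}$ is cofinal. Hence for some $m$ the set
\[B=\{y\in A:\ |a\cap(y(j),y(j+1))|\ge2\text{ for all }j\ge m\}\]
is cofinal. For finite $s\subseteq\omega$, let $B_s$ be the set of $y\in B$ that have $s$ as an initial segment. Call $s$ \emph{large} if $B_s$ is cofinal. Call $s$ \emph{splitting} if it has infinitely many large end extensions by one element.

Every large $s$ has a splitting end extension, possibly $s$ itself. Indeed, remove from $B_s$ all the sets $B_u$ with $u$ not large. What remains is cofinal, and all initial segments of its members are large. If $s$ had no splitting end extension, then its large end extensions would form a finitely branching tree, contrary to \eqref{cofunb}. Applying this twice, we see that every splitting $s$ has a splitting end extension with at least two new elements, all of them above any prescribed number.

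Fix a splitting $s$ of size $\ell\ge m$, and let $k<2^\ell$ be the number represented by $r\restriction\ell$. We choose splitting sets $u_0,\dots,u_k$ and $v_0,\dots,v_k$. Let $v_0=s$ and let $u_0$ be a proper end extension of $s$. Given $u_j$ and $v_j$ with $j<k$, let $v_{j+1}$ end extend $v_j$ by at least two elements, all above $\max u_j$. Then let $u_{j+1}$ properly end extend $u_j$ by elements above $\max v_{j+1}$.

By density, some $x\in A_0$ has $u_k$ as an initial segment. Since $x\ll a$, there is $p>\max u_k$ such that $x$ has an element between any two elements of $a$ that are above $p$. Since $v_k$ is splitting, there is $y\in B_{v_k}$ with $y(i)>p$, where $i=|v_k|$.

The longest common initial segment of $x$ and $y$ is $s$, and $x(\ell)<y(\ell)$. In the notation of Definition~\ref{t} we have $n_0=\min(u_0\setminus s)$ and, for $j<k$,
\[n_{2j+1}=\min(v_{j+1}\setminus v_j),\qquad n_{2j+2}=\min(u_{j+1}\setminus u_j).\]
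The second element of $v_{j+1}\setminus v_j$ lies between these two numbers, so no $j<k$ is short. Finally, $n_{2k+1}=y(i)$. As $i\ge m$, the interval $(y(i),y(i+1))$ contains two elements of $a$. They are above $p$, so the interval contains an element of $x$. Thus $n_{2k+2}<y(i+1)$ and $k$ is short. Hence $t(x,y)=r\restriction\ell$.
\end{proof}

The next argument adapts Moore's use of the two coloring axioms in \cite{Mo02}. We apply one of them in the universe and the other inside $M$.

\begin{Lem}\label{reals}
Every $r\in2^\omega$ belongs to $M$.
\end{Lem}

\begin{proof}
Join distinct $x,y\in\X$ by an edge if $t(x,y)$ is an initial segment of $r$. This graph is open. If $\X$ is a countable union of sets, then one of them is cofinal, and it contains an edge by Lemma~\ref{osc}. So Fact~\ref{pfa}(\ref{ocat}) gives a clique $H\subseteq\X$ of size $\aleph_1$. By Lemma~\ref{cover}(1), $H\subseteq\ext W$ for some $W\in M$, and we may assume that $W$ consists of infinite subsets of $\omega$.

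For each $n$, color a pair $\{x,y\}$ by $t(x,y)(n)$ if $t(x,y)$ has length greater than $n$, and by $0$ otherwise. These colorings are continuous. By Fact~\ref{pfa}(\ref{ars}), the following statement is true in $H(\omega_2)$.
\begin{quote}
For every set $V$ of infinite subsets of $\omega$ there are functions $q:V\times\omega\to\omega$ and $b:V\to2^\omega$ such that $t(x,y)(n)=b(x)(n)$ whenever $x\ne y$, $q(x,n)=q(y,n)$, and $t(x,y)$ has length greater than $n$.
\end{quote}
(Here $q(x,n)$ is the index of the piece containing $x$ in a partition for the $n$-th coloring, and $b(x)(n)$ is the color of that piece.) The statement belongs to $T$, so $M$ has such functions $q$ and $b$ for $W$.

For each $n$, divide $H$ into countably many classes according to the value of $q(x,n)$ and the first $n+1$ elements of $x$. Only countably many $x\in H$ are alone in their class for some $n$. Fix any other $x\in H$. For each $n$ there is $y\ne x$ in the same class as $x$. Then $t(x,y)$ has length greater than $n$, and since $H$ is a clique,
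\[b(x)(n)=t(x,y)(n)=r(n).\]
So $r=b(x)\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cover} it is enough to identify the model $M$ fixed above. Suppose that $\alpha_0>\alpha_1>\cdots$ in $\Omega$. By Lemma~\ref{cover}(2), all the $\alpha_i$ are values of one sequence $z:\omega\to\Omega$ in $M$. By Lemma~\ref{reals}, the set $s=\{k:z(k)=\alpha_i\text{ for some }i\}$ is in $M$. Then $z[s]$ is, in $M$, a nonempty set of ordinals with no least element. This is impossible, so $\Omega$ is well-ordered. Using the rank function of $M$, we see that $M$ is well-founded, and we may take it to be transitive.

Each element of $M$ has size at most $\aleph_1$, so $M\subseteq H(\omega_2)$. The ordinal $\omega_1^M$ is $\omega_1$-like, so it is $\omega_1$. Thus $M$ contains an almost disjoint sequence of infinite sets of length $\omega_1$. By Lemma~\ref{reals} and Fact~\ref{pfa}(\ref{ad}), $\Pow(\omega_1)\subseteq M$. Every element of $H(\omega_2)$ belongs to the transitive collapse of a well-founded extensional relation on a subset of $\omega_1$. That relation is in $M$, and hence so is its collapse. Therefore $M=H(\omega_2)$.
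\end{proof}

Nothing ties such examples to $\aleph_2$ or to the continuum. The model $L(\Pow(\omega_1))$ contains $H(\omega_2)$, so by Fact~\ref{pfa}(\ref{wo}) it satisfies ZFC and $2^{\aleph_1}=\aleph_2$.

\begin{Cor}[PFA]\label{alephn}
In $L(\Pow(\omega_1))$, for every $n\ge2$ there is an $\lomegaone$-sentence that characterizes $\aleph_n$ and is categorical in $\aleph_n$.
\end{Cor}

\begin{proof}
The inner model has the same $\omega_1$, $\omega_2$ and $H(\omega_2)$ as the universe, and well-foundedness and transitive collapses are absolute. So Theorem~\ref{main} holds in it. Work in $L(\Pow(\omega_1))$ and let $n\ge3$. By condensation, $H(\omega_n)=L_{\omega_n}(\Pow(\omega_1))$, a set of size $\aleph_n$. Take the sentence whose models are the $\omega$-models of its theory.

Let $M$ be such a model. Each of its levels $L_\alpha(\Pow(\omega_1))^M$ has size at most $|\Omega_{n-1}|$, and $M$ is their union. So $|M|\le\aleph_n$ by Notation~\ref{notation}. Suppose $|M|=\aleph_n$. Then $\Omega$ is $\omega_n$-like and $\Omega_k$ is $\omega_k$-like for $1\le k<n$. In particular $H(\omega_2)^M$ is a model of $\sigma$ of size $\aleph_2$. It is therefore isomorphic to $H(\omega_2)$, and $M$ contains every real.

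All the orders just mentioned have uncountable cofinality. By induction on $k$, as in Lemma~\ref{cover}(2), every countable subset of $\Omega_k$, and then of $\Omega$, is covered by a set that is countable in $M$. As in the proof of Theorem~\ref{main}, $M$ is well-founded. Its transitive collapse has height $\omega_n$, contains $\Pow(\omega_1)$, and satisfies that every set is constructible from $\Pow(\omega_1)$. So it is $L_{\omega_n}(\Pow(\omega_1))$.
\end{proof}

\section{Consistency of complete sentences with few models}\label{few}

We now drop PFA. The model $H(\omega_2)$ realizes uncountably many types, so it satisfies no complete sentence. To obtain complete sentences we use nonstandard models of the theory of a level of $L$. We first show, in ZFC, that such a model is determined by a small initial part of itself, provided that it is as large as possible.

Fix $n\ge4$. Let $\mathfrak A_n$ be the structure $(L_{\omega_{n+1}},\in)$ as computed in $L$, and let $T_n$ be its first order theory. For $M\models T_n$ write $\Omega_{n+1}=\Omega$. For $1\le k\le n$ let $M_{(k)}$ be the substructure consisting of the elements of $(L_{\omega_k})^M$, and let $M_{(n+1)}=M$. Then $|M_{(k)}|=|\Omega_k|$. By Notation~\ref{notation}, $|\Omega_2|\le\aleph_1$ implies $|M|\le\aleph_n$.

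\begin{Def}
A model $M$ of $T_n$ is \emph{full} if $|\Omega_2|\le\aleph_1$ and $|M|=\aleph_n$.
\end{Def}

In a full model, $|\Omega_k|=\aleph_{k-1}$ for $2\le k\le n+1$, and $\Omega_k$ is $\omega_{k-1}$-like for $3\le k\le n+1$. Although these orders may be ill-founded, many of their cuts are filled.

\begin{Lem}\label{cuts}
Let $M$ be full and $4\le k\le n$. If $I$ is a proper initial segment of $\Omega_k$ of cofinality $\omega_{k-2}$, then $\Omega_k\setminus I$ has a least element.
\end{Lem}

\begin{proof}
Take $y\in\Omega_k\setminus I$ and a surjection $e\in M$ from $\omega_{k-1}^M$ onto $y+1$ with $e(0)=y$. For $i\in\Omega_{k-1}$ let $X_i=e[i+1]$, computed in $M$. Then $|\ext{X_i}|\le|\Omega_{k-2}|=\aleph_{k-3}$, so some $\alpha\in I$ lies above all elements of $\ext{X_i}\cap I$. Hence $\ext{X_i}\setminus I$ has a least element $\beta_i$, namely $\min(X_i\setminus\alpha)$ as computed in $M$.

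For $j\in\Omega_{k-1}$, an $\alpha$ that works for $j$ works for every $i\le j$. So $\langle\beta_i:i\le j\rangle$ is a sequence in $M$. It is a non-increasing sequence of ordinals, so its range $R_j$ is finite in the sense of $M$. Let $c(j)$ be the natural number of $M$ that is the size of $R_j$. The sets $R_j$ increase with $j$, so $c$ is non-decreasing. Its domain has cofinality $\omega_{k-2}\ge\omega_2$, while $M$ has at most $\aleph_1$ natural numbers. Thus $c$ is eventually constant. So is $R_j$, and so is $\beta_j=\min R_j$. Every ordinal of $M$ up to $y$ belongs to some $X_j$. The eventual value of $\beta_j$ is therefore the least element of $\Omega_k\setminus I$.
\end{proof}

The next proof uses condensation in the way familiar from the construction of Kurepa trees in $L$.

\begin{Lem}\label{step}
Let $M$ and $M'$ be full and $4\le k\le n$. If $M_{(k)}\cong M'_{(k)}$, then $M_{(k+1)}\cong M'_{(k+1)}$.
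\end{Lem}

\begin{proof}
The following statement belongs to $T_n$.
\begin{quote}
$(*)$ For every $a\subseteq\omega_k$ there are a sequence $\langle f(j):j<\omega_k\rangle$ of subsets of $\omega_k$ with $f(0)=a$, a function $h:\omega_k\to\omega_k$, and a club $C\subseteq\omega_k$, such that for all $i\in C$,
\[\Pow(i)\cap L_{h(i)}=\{f(j)\cap i:j<i\}.\]
\end{quote}
To verify it, work in $L$. Choose a limit $\nu$ with $\omega_k<\nu<\omega_{k+1}$ and $a\in L_\nu$, and let $f$ enumerate the subsets of $\omega_k$ in $L_\nu$. Write $L_\nu$ as the union of a continuous chain $\langle X_i:i<\omega_k\rangle$ of elementary submodels of size less than $\aleph_k$, with $\omega_k\in X_0$. For a club of $i$, we have $X_i\cap\omega_k=i$, and the subsets of $\omega_k$ in $X_i$ are the $f(j)$ with $j<i$. By condensation $X_i$ collapses to some $L_{h(i)}$ with $h(i)<\omega_k$. The collapse sends $\omega_k$ to $i$ and $f(j)$ to $f(j)\cap i$. This proves $(*)$.

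Identify $M_{(k)}$ and $M'_{(k)}$ with one structure $B$. Its ordinals form an $\omega_{k-1}$-like order $\Lambda$. For $\beta\in\Lambda$, both models compute $L_\beta$ as $B$ does. Let $\mathcal S$ be the family of the sets $\ext a\subseteq\Lambda$, where $M\models a\subseteq\omega_k$, and define $\mathcal S'$ from $M'$ in the same way. Each family has size $\aleph_k$, since each model has a definable bijection between its subsets of $\omega_k$ and its $\Omega_{k+1}$. We will show that $\mathcal S=\mathcal S'$.

Let $a\in M$ and $a'\in M'$ be subsets of $\omega_k$, and let $(f,h,C)$ and $(f',h',C')$ be witnesses to $(*)$ for them in the respective models. We claim that
\begin{equation}\label{dich}
\ext a=\ext{f'(j)}\ \text{ for some }j\in\Lambda,\qquad\text{or}\qquad \ext{a'}=\ext{f(j)}\ \text{ for some }j\in\Lambda.
\end{equation}
Let $\langle I_\xi:\xi<\omega_{k-1}\rangle$ be a strictly increasing continuous sequence of proper initial segments of $\Lambda$ with union $\Lambda$. For a club of $\xi$, both $\ext C$ and $\ext{C'}$ are unbounded in $I_\xi$. If such a $\xi$ has cofinality $\omega_{k-2}$, then by Lemma~\ref{cuts} there is a least $i_\xi\in\Lambda\setminus I_\xi$. It belongs to both $C$ and $C'$, because they are closed in their models.

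The $\xi$ just described form a stationary set. By symmetry we may assume that $h(i_\xi)\le h'(i_\xi)$ for stationarily many of them. For each of these, $a\cap i_\xi$ is an element of $B$ that belongs to $L_{h(i_\xi)}$, and hence to $L_{h'(i_\xi)}$. By $(*)$ in $M'$, there is $j_\xi\in I_\xi$ with $a\cap i_\xi=f'(j_\xi)\cap i_\xi$. Each $j_\xi$ lies in some $I_\eta$ with $\eta<\xi$, and $|I_\eta|<\aleph_{k-1}$. By Fodor's lemma, $j_\xi$ takes one value $j$ on a stationary set. Then $\ext a=\ext{f'(j)}$, which proves \eqref{dich}.

Suppose that $\ext{a'}\notin\mathcal S$ for some $a'$, and fix its witness $f'$. The second alternative in \eqref{dich} then fails for every $a$. So $\mathcal S\subseteq\{\ext{f'(j)}:j\in\Lambda\}$, a set of size at most $\aleph_{k-1}$. This is a contradiction. Hence $\mathcal S'\subseteq\mathcal S$, and by symmetry $\mathcal S=\mathcal S'$.

In $L$ we have $L_{\omega_{k+1}}=H(\omega_{k+1})$. This structure is interpreted in the two-sorted structure $(L_{\omega_k},\Pow(\omega_k),\in)$ by coding each set $x$ with a relation on a subset of $\omega_k$ isomorphic to $\in$ on the transitive closure of $\{x\}$. Using the pairing function on $\omega_k$, being a code, and equality and membership between coded sets, are all expressed with quantifiers over $\Pow(\omega_k)$. The theory $T_n$ asserts that decoding is an isomorphism from the interpreted structure onto $L_{\omega_{k+1}}$ (onto the universe, if $k=n$). So $M_{(k+1)}$ and $M'_{(k+1)}$ are both isomorphic to the structure that these formulas interpret in $(B,\mathcal S)$.
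\end{proof}

\begin{Cor}\label{count}
Up to isomorphism, $T_n$ has at most $2^{\aleph_3}$ full models.
\end{Cor}

\begin{proof}
By Lemma~\ref{step}, a full model $M$ is determined up to isomorphism by $M_{(4)}$, which has size $\aleph_3$.
\end{proof}

It remains to find a complete sentence that enforces $T_n$ and $|\Omega_2|\le\aleph_1$, and still has a model of size $\aleph_n$. For the bound on $\Omega_2$ we use the merger construction of \cite{BFKL,BS} and the homogeneous characterization of $\aleph_1$.

\begin{Fact}[\cite{Hj}, \cite{BKL}]\label{host}
There is a complete $\lomegaone$-sentence $\chi$, with a unary predicate $U$, such that:
\begin{enumerate}
\item in the countable model, $U$ is infinite and every permutation of $U$ extends to an automorphism;
\item $\chi$ has no model of size $\aleph_2$;
\item $\chi$ has a model in which $U$ has size $\aleph_1$.
\end{enumerate}
\end{Fact}

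\begin{Thm}\label{complete}
Let $G$ be generic over $L$ for the collapse of $\omega_1^L$ to $\omega$ by finite conditions. Then $L[G]$ satisfies GCH and the following statement. For every $n\ge4$ there is a complete $\lomegaone$-sentence $\phi_n$ that characterizes $\aleph_n$, has a maximal model in $\aleph_n$, and has at most $\aleph_4$ non-isomorphic models in $\aleph_n$.
\end{Thm}

\begin{proof}
The forcing has size $\aleph_1$ in $L$. So GCH holds in $L[G]$, and $\aleph_k^{L[G]}=\aleph_{k+1}^L$ for $k\ge1$.

In $L$, let $N$ be the ultrapower of $\mathfrak A_n$ by a nonprincipal ultrafilter on $\omega$. There $N$ is $\aleph_1$-saturated, and by GCH its $\Omega_2$ has size $\aleph_2$ and $N$ has size $\aleph_{n+1}$. Hence $N$ is full in $L[G]$. Let $\Gamma$ be the set of complete first order types of finite tuples, including the empty tuple, that are realized in $N$. It has size at most $\aleph_1$ in $L$, so it is countable in $L[G]$.

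From now on work in $L[G]$. Let $\psi_n$ be the conjunction of $T_n$ with the countably many sentences
\[\forall\bar x\bigvee_{p(\bar x)\in\Gamma}\bigwedge p(\bar x),\qquad\qquad
\forall\bar x\Big(\bigwedge p(\bar x)\to\exists y\bigwedge q(\bar x,y)\Big)\quad\text{for $p\subseteq q$ in $\Gamma$}.\]
Then $N\models\psi_n$, by its saturation in $L$. Between any two models of $\psi_n$, the finite maps that preserve types form a back-and-forth system. So $\psi_n$ is complete.

Take $\chi$ from Fact~\ref{host} in a relational vocabulary disjoint from that of $\psi_n$, and add unary predicates $R$ and $S$. Let $\phi_n$ say the following.
\begin{itemize}
\item The universe is $R\cup S$.
\item The membership relation lives on $R$ and makes it a model of $\psi_n$.
\item The relations of $\chi$ live on $S$ and make it a model of $\chi$.
\item $R\cap S=U$, and this set is the $\Omega_2$ of the model on $R$.
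\end{itemize}
This is a merger in the sense of \cite{BS}, and it is complete for the usual reason. Given two countable models, there are isomorphisms between their $R$-parts and between their $S$-parts. By Fact~\ref{host}(1), the second can be corrected so that it agrees with the first on $U$. Their union is then an isomorphism.

In every model of $\phi_n$ we have $|\Omega_2|\le|S|\le\aleph_1$, so the model has size at most $\aleph_n$. Joining $N$ to the model in Fact~\ref{host}(3), along a bijection between $\Omega_2$ and $U$, gives a model of size $\aleph_n$. Thus $\phi_n$ characterizes $\aleph_n$. Some model of that size is maximal, since otherwise the union of a strictly increasing $\lomegaone$-elementary chain of length $\omega_{n+1}$ would be a larger model.

Finally, in a model of size $\aleph_n$ the $R$-part is full. By Corollary~\ref{count} there are at most $2^{\aleph_3}$ possibilities for it. For each of them there are at most $2^{\aleph_1}$ ways to attach the $S$-part, up to isomorphism. So there are at most $2^{\aleph_3}=\aleph_4$ models of size $\aleph_n$.
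\end{proof}

Since $\aleph_4<2^{\aleph_n}$, Open Questions 4.1 and 4.2 of \cite{BS}, the second of which comes from \cite{BKL}, both have positive answers in $L[G]$. In particular, if ZFC is consistent, then a negative answer to either is not provable in ZFC, even with GCH.

\section{Conclusion}

Theorem~\ref{main} gives categoricity without completeness, and Theorem~\ref{complete} gives completeness without categoricity. We have not been able to combine the two. The first construction needs all the reals in its model. The second leaves a structure of size $\aleph_3$ unconstrained.

\begin{question}
Is it consistent that some complete $\lomegaone$-sentence characterizes an uncountable cardinal $\kappa$ and is categorical in $\kappa$?
\end{question}

Both theorems use hypotheses beyond ZFC. They rule out a proof that sentences must have many models in the cardinal they characterize, but they do not decide whether examples must exist.

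\begin{question}
Does ZFC prove that some $\lomegaone$-sentence characterizes an uncountable $\kappa$ and has fewer than $2^\kappa$ models in $\kappa$? Does $V=L$ imply that every $\aleph_2$-categorical sentence has a model in $\aleph_3$?
\end{question}

Our proof of categoricity uses PFA, and in particular mapping reflection, whose full form has large cardinal strength.

\begin{question}
Is the existence of an $\aleph_2$-categorical $\lomegaone$-sentence with no model in $\aleph_3$ consistent relative to ZFC alone?
\end{question}

\end{document}
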